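\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\mathcal{M}_n(#1)}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks[3]

\title[Rotationally invariant ensembles in arbitrary subspaces]{The circular law and its fluctuations for rotationally invariant ensembles in arbitrary subspaces of small codimension}
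\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of a random matrix whose law is invariant under the rotations of a linear space $V$ of $n\times n$ matrices, assuming nothing about $V$ except its dimension. We prove that the circular law holds whenever $V$ has codimension $o(n^2)$, which is sharp. This follows from a convergence theorem for Gaussian matrices with general mean and possibly singular covariance. For complex subspaces of codimension at most $n^2/(\log n)^{C}$, we also prove a central limit theorem for linear eigenvalue statistics with smooth, non-analytic test functions. The test functions must be harmonic near the origin, and an example shows that this restriction cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The circular law and its Gaussian fluctuations are the two basic limit theorems for non-Hermitian random matrices. Both are well understood for independent entries. Much less is known under dependence, because the eigenvalues of a nonnormal matrix are unstable. This paper concerns the dependence created by linear constraints. We fix a linear space $V$ of $n\times n$ matrices and consider a random element of $V$ whose law is invariant under the Hilbert--Schmidt rotations of $V$. The main examples are a Ginibre matrix conditioned to lie in $V$ and a uniform point of a sphere in $V$.

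E.~Meckes and M.~Meckes \cite{MM} studied these ensembles for six classical choices of $V$, and proved central limit theorems with rates for traces of powers. Their work leaves two questions. The first, which they raise, concerns non-analytic test functions; for nonnormal matrices, traces of powers do not even determine the limiting eigenvalue distribution. The second is what happens in other subspaces. Their exchangeable pair is defined for every $V$, but its analysis relies on an explicit basis. We address both questions for \emph{every} subspace of sufficiently small codimension.

The circular law for i.i.d.\ entries was proved in full generality by Tao and Vu \cite{TV}; see \cite{BC} for its history. It is known for several models with $O(n)$ explicit constraints, such as prescribed row or column sums \cite{BCC,Ng,NV}, and for unconditional isotropic log-concave laws \cite{AC}. Subspaces obtained by setting entries to zero belong to the theory of variance profiles \cite{CHNR,HS}. Convergence of the eigenvalue distribution has also recently been proved for polynomials in Gaussian matrices \cite{CKMYZ,Han}. The closest general result is that of Alt and Kr\"uger \cite{AK}. They assume decay of correlations, a lower bound on the variance of every form $x^*Xy$, and a least singular value estimate, which they verify when each entry has a density conditionally on the others. In our setting correlations need not decay, whole rows may vanish, and for a generic $V$ each entry is determined by the others.

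Gaussian fluctuations for non-analytic test functions were proved for the complex Ginibre ensemble by Rider and Vir\'ag \cite{RV}, and for i.i.d.\ entries by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES,CESreal}. These proofs use either an explicit eigenvalue density or independence, and a general subspace offers neither.

To state our results, let $\F$ be $\R$ or $\C$. We give $\mat{\F}$ the inner product $\Re\tr(AB^*)$, with norm $\|A\|$, and write $\|A\|_{op}$ for the operator norm. The orthogonal projection onto a subspace $V$ is $\Pi_V$. The Ginibre matrix $G=G_n\in\mat{\F}$ has independent entries, each equal to $n^{-1/2}$ times a standard real or complex Gaussian. Thus $\Pi_VG$ is $G$ conditioned to lie in $V$. For a matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, put
\[
\mu_A=\frac1n\sum_{j=1}^n\delta_{\lambda_j},\qquad T_f(A)=\sum_{j=1}^nf(\lambda_j).
\]

\begin{thm}\label{T:circular}
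Let $V_n$ be real-linear subspaces of $\mat{\F}$ of codimension $o(n^2)$. Let $X_n\in V_n$ be rotationally invariant, with $\|X_n\|^2/n\to1$ in probability. Then $\mu_{X_n}$ converges weakly in probability to the uniform distribution on the unit disc $\D$.
\end{thm}

The hypothesis on the codimension is sharp: if $\lfloor\eps n\rfloor$ rows are required to vanish, then at least that many eigenvalues are zero.

We deduce Theorem \ref{T:circular} from a result on general Gaussian matrices. Let $X_n$ be Gaussian random elements of $\mat{\C}$ with $X_n-\E X_n\in\mat{\F}$. Call the sequence \emph{essentially nondegenerate} if $\E\|X_n\|^2=O(n)$ and, for some $c>0$, the covariance operator of $X_n$ on $\mat{\F}$ has only $o(n^2)$ eigenvalues below $c/n$. Nothing is assumed about the eigenvectors of the covariance.

\begin{thm}\label{T:gaussian}
Let $(X_n)$ be essentially nondegenerate.
\begin{enumerate}
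\item If $(X_n')$ is also essentially nondegenerate and $\|X_n-X_n'\|^2/n\to0$ in probability, then $\mu_{X_n}-\mu_{X_n'}\to0$ weakly in probability.
\item If $X_n$ converges in $*$-moments, in probability, to an element $x$ of a tracial von Neumann algebra, then $\mu_{X_n}$ converges weakly in probability to the Brown measure of $x$.
\end{enumerate}
\end{thm}

\'Sniady \cite{Sn} showed that adding a Ginibre matrix forces eigenvalues to follow the Brown measure. By Theorem \ref{T:gaussian}, the noise keeps this effect after any $o(n^2)$ of its directions are removed.

Next we describe the fluctuations. For a real function $f$ on $\C$, let $\hat f(j)$ be the Fourier coefficients of its restriction to $\partial\D$, and put
\[
\|f\|_*^2=\frac1{4\pi}\int_\D|\nabla f|^2+\frac12\sum_{j\in\mathbb Z}|j||\hat f(j)|^2,\qquad
a_f=\frac1\pi\int_\D\partial_zf,\qquad b_f=\frac1\pi\int_\D(x\partial_xf+y\partial_yf).
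\]
The theorem of \cite{RV} states that, for the complex Ginibre matrix and $f\in C^1_c(\C)$, the variable $T_f(G)-\E T_f(G)$ converges in distribution to $\mathcal N(0,\|f\|_*^2)$. This is the variance of a Gaussian free field conditioned to be harmonic outside $\D$.

\begin{thm}\label{T:clt}
There is an absolute constant $C_0$ with the following property. Let $V_n$ be complex subspaces of $\mat{\C}$ of codimension at most $n^2/(\log n)^{C_0}$, and let $X_n=\Pi_{V_n}G$. Suppose that $n^{-1}\|I-\Pi_{V_n}I\|^2\to\tau$. Then for every real $f\in C^3_c(\C)$ which is harmonic in a neighborhood of $0$,
\[
T_f(X_n)-\E T_f(X_n)\longrightarrow\mathcal N\bigl(0,\ \|f\|_*^2-2\tau|a_f|^2\bigr)
\]
in distribution.
\end{thm}

The limit $\tau\in[0,1]$ always exists along a subsequence, and $1-\tau=\lim\E|\tr X_n|^2$. So the constraints affect the limit only through their effect on the trace. For other rotationally invariant ensembles the norm contributes one more term.

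\begin{cor}\label{T:clt-rot}
In the setting of Theorem \ref{T:clt}, let $d_n=\dim_\C V_n$. Let $Y_n\in V_n$ be rotationally invariant, and suppose that $\|Y_n\|^2-d_n/n$ converges in distribution to $\zeta$. Then $T_f(Y_n)-\E T_f(X_n)$ converges in distribution to $Z+\frac12b_f\zeta$, where $Z$ is a centered Gaussian, independent of $\zeta$, with variance $\|f\|_*^2-2\tau|a_f|^2-\frac14b_f^2$.
\end{cor}

The fixed trace ensemble is the case $\zeta=0$. Note that $b_f=0$ when $f$ is harmonic on $\D$, so the new term is invisible to the traces of powers studied in \cite{MM}. The condition at the origin cannot be removed.

\begin{prop}\label{T:example}
There are complex subspaces $V_n$ of codimension $O(n^{5/3}\log n)$ such that, if $f(z)=|z|^2$ for $|z|\le4$, no choice of constants $c_n$ makes $T_f(\Pi_{V_n}G)-c_n$ tight.
\end{prop}

We do not know whether Theorem \ref{T:clt} holds for all codimensions $o(n^2)$, and we do not treat fluctuations in real subspaces.

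The proofs start from the following observation. The constraints can hold a singular value near zero only if the rank one matrix $uv^*$ formed from its singular vectors is close to $V^\perp$. If the constraints are evenly spread over rows and columns, there are few such matrices, and a net argument in the spirit of \cite{RuVe} excludes them. For Theorem \ref{T:gaussian} we reduce to this case by a low rank version of operator scaling \cite{GGOW,Gu}.

For Theorem \ref{T:clt} we must show that small singular values contribute $o(1)$ to the fluctuations. As in \cite{CES}, this is because singular vectors at different shifts are almost orthogonal. In place of Dyson Brownian motion we use a martingale representation of the variance, as in the theory of superconcentration \cite{Ch}. We estimate its integrand along random characteristics, a method developed in \cite{CESmeso,HL,SW}. Conditioning along a matrix Brownian motion is also used, for i.i.d.\ matrices, in \cite{CEK}.

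Section \ref{S:framework} collects notation and known tools. Section \ref{S:circular} proves Theorems \ref{T:circular} and \ref{T:gaussian}. Section \ref{S:resolvent} contains the resolvent estimates, and section \ref{S:clt} proves the results on fluctuations.

\section{Common framework: Hermitization and Gaussian tools}\label{S:framework}

Let $s_1(H)\ge\dots\ge s_n(H)$ be the singular values of $H$. For a $2n\times2n$ matrix $M$ write $\av{M}=\frac1{2n}\tr M$. For $\eta>0$ define
\[
\widehat H=\begin{bmatrix}0&H\\H^*&0\end{bmatrix},\qquad R=(\widehat H-i\eta)^{-1},\qquad J=\Im R=\eta(\widehat H^2+\eta^2)^{-1},\qquad m=\av{J}.
\]
Then $J=\diag(J',J'')$ with $\tr J'=\tr J''$, and $iJ',iJ''$ are the diagonal blocks of $R$. The map $H\mapsto R$ is $\sqrt2\eta^{-2}$-Lipschitz. The function $\eta m(\eta)$ is nondecreasing, and
\begin{equation}\label{E:compare}
J(\eta)\le\max\{\eta/\eta',\eta'/\eta\}\,J(\eta').
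\end{equation}
For $\eta\ge0$ let $u_\eta(H)=\frac12\log\det(H^*H+\eta^2)$. For $\eta>0$ we have $\partial_\eta u_\eta=nm$ and $\widehat{\nabla u_\eta}=\Re R$. Girko's formula reads
\begin{equation}\label{E:girko}
T_f(A)=\frac1{2\pi}\int\Delta f(z)\,u_0(A-z)\,d^2z,\qquad f\in C_c^2(\C).
\end{equation}
We measure the small singular values by $\Lambda_\eta(H)=\sum_j\log_+(\eta/s_j(H))$. For $\eta\le1$,
\[
\Lambda_\eta(A-z)\le\sum_j\log_+s_j(A-z)-\log|\det(A-z)|\le\sqrt n\,\|A-z\|+\sum_j\log_-|\lambda_j-z|,
\]
which gives the deterministic bound
\begin{equation}\label{E:crude}
\Bigl(\int_{|z|\le K}\Lambda_\eta(A-z)^2\,d^2z\Bigr)^{1/2}\le C_K\bigl(n+\sqrt n\,\|A\|\bigr).
\end{equation}

We use Gaussian concentration, the Gaussian Poincar\'e inequality, and Sudakov's inequality \cite{LT}. The last says that a set of Gaussian mean width at most $w$ has a $\gamma$-net with at most $\exp(Cw^2/\gamma^2)$ points. If $X$ is the image of $G$ under a linear contraction of $\mat{\F}$, then $\E\|X\|_{op}\le\E\|G\|_{op}\le3$ by Jensen's inequality, so
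\begin{equation}\label{E:norm}
\Prob[\|X\|_{op}>3+t]\le e^{-nt^2/2}.
\end{equation}
We also need the following results of Bandeira, Boedihardjo and van Handel \cite{BBvH}. The bound $C\sigma_\Gamma\sqrt{\log d}$ is the classical noncommutative Khintchine inequality.

\begin{prop}\label{T:free}
Let $\Gamma=A_0+\sum_jg_jA_j$, where the $A_j$ are Hermitian $d\times d$ matrices, $d\ge2$, and the $g_j$ are independent standard Gaussians. Let $\Gamma_{\rm free}=A_0\otimes1+\sum_jA_j\otimes\mathsf s_j$, with $\mathsf s_j$ free standard semicircular elements. Put
\[
\sigma_\Gamma^2=\Bigl\|\sum_{j\ge1}A_j^2\Bigr\|_{op},\qquad v_\Gamma^2=\sup_{\|B\|=1}\sum_{j\ge1}|\tr(A_jB)|^2.
\]
With probability at least $1-e^{-t^2}$, every eigenvalue of $\Gamma$ is within $C(\sqrt{\sigma_\Gamma v_\Gamma}(\log d)^{3/4}+v_\Gamma t)$ of the spectrum of $\Gamma_{\rm free}$. If $A_0=0$, then
\[
\E\|\Gamma\|_{op}\le C\min\bigl\{\sigma_\Gamma\sqrt{\log d},\ \sigma_\Gamma+v_\Gamma(\log d)^{3/2}\bigr\}.
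\]
\end{prop}

By Hermitization the last bound applies to rectangular matrices, with $\sigma_\Gamma^2$ the larger of $\|\E\Gamma\Gamma^*\|_{op}$ and $\|\E\Gamma^*\Gamma\|_{op}$.

Finally, let $W\subseteq\mat{\F}$ be an $\F$-linear subspace with orthonormal basis $B_1,\dots,B_k$ over $\F$. The matrices
\[
\rho(W)=\sum_\alpha B_\alpha B_\alpha^*,\qquad\rho'(W)=\sum_\alpha B_\alpha^*B_\alpha
\]
do not depend on the basis, and have trace $k$. We call $W$ \emph{$\delta$-spread} if both are at most $\delta nI$.

\section{The circular law in subspaces of codimension $o(n^2)$}\label{S:circular}

In the next three statements $V$ is $\F$-linear, $W=V^\perp$, and $k=\dim_\F W$. The first lemma handles spread constraints. It is important that the shift may have many arbitrarily large singular values.

\begin{lemma}\label{T:spread}
For each $K\ge1$ there is $\delta=\delta(K)>0$ such that the following holds for large $n$. Suppose that $W$ is $\delta$-spread, and that at most $n/4$ singular values of $A\in\mat{\C}$ exceed $K$. Then there is an event $\Omega$ with $\Prob[\Omega^c]\le2e^{-n/100}$ such that
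\[
\E\bigl[\mathbf 1_\Omega\,\Lambda_\eta(A+\Pi_VG)\bigr]\le C_Kn\sqrt\eta\qquad\text{for }0<\eta\le1/4.
\]
\end{lemma}

\begin{proof}
Write $X=\Pi_VG$ and $H=A+X$. If $\F=\R$, extend $\Pi_V$ and $\Pi_W$ complex-linearly. Let $\gamma=1/(16(K+4))$. Call a unit vector $v\in\C^n$ \emph{bad} if $\|\Pi_V(uv^*)\|\le\gamma$ for some unit vector $u$.

Let $\Gamma=\sum g_\alpha B_\alpha$, where $(B_\alpha)$ is an orthonormal basis of $W$ and the $g_\alpha$ are standard complex Gaussians. Proposition \ref{T:free} gives $\E\|\Gamma\|_{op}\le C\sqrt{\delta n}$ for large $n$. This bounds the mean width of the set of matrices $\Pi_W(uv^*)$ with $|u|=|v|=1$. Apply Sudakov's inequality to those with $\|\Pi_V(uv^*)\|\le\gamma$. We obtain at most $\exp(C\delta n/\gamma^2)$ pairs of unit vectors $(u',v')$ such that each such $uv^*$ is within $4\gamma$ of some $u'v'^*$. Applying the adjoint of the difference to $u'$ shows that $|v'-\zeta v|\le4\gamma$ for a scalar $|\zeta|\le1$.

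Let $Q$ be an orthogonal projection of rank at least $3n/4$ with $\|QA\|_{op}\le K$. For a fixed unit vector $v'$ and $\delta\le1/4$,
\[
\E|QHv'|^2\ge\E|QXv'|^2\ge n^{-1}\bigl(\tr Q-v'^*\rho'(W)v'\bigr)\ge1/2.
\]
By the Poincar\'e inequality and concentration, $\Prob[|QHv'|\le1/2]\le e^{-n/50}$ for large $n$. Let $\Omega$ be the event that $\|X\|_{op}\le4$ and $|QHv'|>1/2$ for all $v'$ in the net. It has the required probability if $\delta/\gamma^2$ is small. On $\Omega$, every bad $v$ satisfies
\[
|Hv|\ge|QHv'|-4\gamma(K+4)>1/4.
\]

Now let $\psi(x)=\sqrt{x^2+\eta^2}$ and $\phi(H)=\frac12\tr\psi(\widehat H)$. If $\widehat H$ has eigenvalues $x_i$ and orthonormal eigenvectors $w_i$, then
\[
D^2\phi(H)[B,B]=\frac12\sum_{i,j}\frac{\psi'(x_i)-\psi'(x_j)}{x_i-x_j}|w_i^*\widehat Bw_j|^2\ge\frac1{3\eta}\sum_{s_i,s_j\le\eta}|u_i^*Bv_j|^2,
\]
where $u_i,v_j$ are the left and right singular vectors of $H$. Here we used that $\psi$ is convex and that $\psi''\ge1/(3\eta)$ on $[-\eta,\eta]$.

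Let $N_\eta$ be the number of singular values of $H$ in $[0,\eta]$, and let $\beta=\dim_\R\F$. On $\Omega$ none of the $v_j$ in the last sum is bad. So the Laplacian along $V$ satisfies $\Delta_V\phi\ge\mathbf 1_\Omega\,\beta\gamma^2N_\eta^2/(3\eta)$. On the other hand $\|\nabla\phi\|_{op}\le1$, and Gaussian integration by parts gives
\[
\frac1{\beta n}\E\Delta_V\phi=\E D\phi(H)[X]\le\sqrt n\,\E\|X\|\le n.
\]
Hence $\E[\mathbf 1_\Omega N_\eta^2]\le3n^2\eta/\gamma^2$. The lemma follows since $\Lambda_\eta=\int_0^\eta N_x\,dx/x$.
\end{proof}

The second lemma spreads out arbitrary constraints by rescaling a few rows and columns. For $\lambda>0$ let $X^\lambda=(I+\lambda\Pi_W)^{-1/2}G$, which tends to $\Pi_VG$ as $\lambda\to\infty$.

\begin{lemma}\label{T:scaling}
Let $\delta,\lambda>0$. There are positive definite $g,h\in\mat{\F}$, with $g-I$ and $h-I$ of rank at most $2k/(\delta n)$, and an $\F$-linear subspace $V'$ with $\delta$-spread complement, such that
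\[
gX^\lambda h\overset{d}{=}2^{-1/2}\Pi_{V'}G'+Z,
\]
where $G'$ is a Ginibre matrix and $Z$ is an independent Gaussian matrix.
\end{lemma}

\begin{proof}
For $a,b\in\mat{\F}$ with $0<a,b\le I$, let $\cL(B)=a^{1/2}Bb^{1/2}$ and
\[
\Psi(a,b)=\log\det\bigl(I+\lambda\Pi_W\cL^2\Pi_W\bigr)-\frac{\delta n}2\log\det(ab).
\]
The first determinant is that of an $\F$-linear operator on $\mat{\F}$, and is at least $1$. Hence $\Psi$ attains its minimum. At a minimizer put $\Theta=I-(I+\lambda\cL\Pi_W\cL)^{-1}$. This is a positive contraction of rank at most $k$. Let $B_\alpha$ be its orthonormal eigenvectors, with eigenvalues $\vartheta_\alpha$, and put $\rho=\sum\vartheta_\alpha B_\alpha B_\alpha^*$.

Let $Y$ be Hermitian, and replace $a$ by $a^{1/2}(I+tY)a^{1/2}$. Then $\cL^2$ becomes $\cL(I+t\ell_Y)\cL$, where $\ell_Y$ is left multiplication by $Y$. The derivative of $\Psi$ at $t=0$ is therefore
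\[
\tr(\ell_Y\Theta)-\tfrac12\delta n\tr Y=\tr\bigl(Y(\rho-\tfrac12\delta nI)\bigr).
\]
For small $t>0$ the perturbation is admissible whenever $Y\le0$, so $\rho\le\frac12\delta nI$. It is also admissible when $Y$ is the projection onto the range of $I-a$. This gives $\frac12\delta n\rank(I-a)\le\tr\rho\le k$. The same argument applies to $b$ and $\sum\vartheta_\alpha B_\alpha^*B_\alpha$.

Let $V'$ be the span of the $B_\alpha$ with $\vartheta_\alpha\le1/2$. Its complement is $\delta$-spread by the bounds just proved. Take $g=a^{-1/2}$ and $h=b^{-1/2}$. Since $\cL^2\le I$, the covariance of $gX^\lambda h=\cL^{-1}X^\lambda$, relative to that of $G$, is
\[
(\cL^2+\lambda\cL\Pi_W\cL)^{-1}\ge I-\Theta\ge\tfrac12\Pi_{V'}.\qedhere
\]
\end{proof}

We have no bound on $\det g$ or $\det h$. In the next proof they cancel.

\begin{prop}\label{T:ui}
For each $K\ge1$ there are $C,c>0$ such that, for large $n$, if $k\le cn^2$, $\|A\|^2\le Kn$ and $0<\eta\le1/8$, then
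\[
\frac1n\E\int_{|z|\le K}\Lambda_\eta(A+\Pi_VG-z)\,d^2z\le C\Bigl(\sqrt\eta+\frac{\sqrt k}n\log\frac1\eta+e^{-cn}\Bigr).
\]
\end{prop}

\begin{proof}
By Fatou's lemma it suffices to treat $H=A+X^\lambda-z$, uniformly in $\lambda$. Put $K'=\sqrt2(\sqrt{8K}+K+8)$ and apply Lemma \ref{T:scaling} with $\delta=\delta(K')$, realizing its conclusion as an equality. Let $S$ be the sum of the ranges of $g-I$ and $h-I$. Its dimension $\ell$ is at most $4k/(\delta n)$, and so at most $n/16$ if $c$ is small. Both $g$ and $h$ preserve $S$ and are the identity on $S^\perp$.

Put $H'=gHh$, and let $H_S,H'_S$ denote compressions to $S$. Then
\[
\prod_{j\le\ell}s_j(H')\ge|\det H_S'|=\det(gh)\,|\det H_S|.
\]
Also $\rank(H'-H)\le2\ell$, so $s_j(H')\ge s_{j+2\ell}(H)$. Therefore
\[
\sum_j\log\max\{s_j(H'),\eta\}\ge\log\det(gh)+\log|\det H_S|+\sum_{j>3\ell}\log\max\{s_j(H),\eta\}+2\ell\log\eta.
\]
For any matrix, $\log|\det|=\sum_j\log\max\{s_j,\eta\}-\Lambda_\eta$. Since $\det H'=\det(gh)\det H$, we get for almost every $z$
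\begin{equation}\label{E:cancel}
\Lambda_\eta(H)\le\Lambda_\eta(H')+\sqrt{3\ell}\,\|H\|+2\ell\log(1/\eta)+\log_-|\det H_S|.
\end{equation}
Up to sign, $\det H_S$ is a monic polynomial of degree $\ell$ in $z$. So the last term has integral at most $\pi\ell/2$.

Next, $\sqrt2H'=A'+\Pi_{V'}G'$, where $A'=\sqrt2(g(A-z)h+Z)$ is independent of $G'$. The matrix $A'$ differs from $\sqrt2H-\Pi_{V'}G'$ by a matrix of rank at most $n/8$. Moreover, at most $n/8$ singular values of $A$ exceed $\sqrt{8K}$. By \eqref{E:norm}, with probability at least $1-2e^{-n/2}$, at most $n/4$ singular values of $A'$ exceed $K'$. Apply Lemma \ref{T:spread} conditionally on $A'$. For each $z$, the expectation of $\Lambda_\eta(H')$ off an event of probability $4e^{-n/100}$ is at most $Cn\sqrt\eta$. Off that event we use \eqref{E:cancel}. On it we use \eqref{E:crude} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gaussian}]
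Let $V$ be the span of the eigenvectors of the covariance with eigenvalue at least $c/n$. If $\F=\C$, replace $V$ by $V\cap iV$. Then $V$ is $\F$-linear of codimension $o(n^2)$, and $X_n\overset d=A_n+\sqrt c\,\Pi_VG$ with $A_n$ independent of $G$ and $\E\|A_n\|^2=O(n)$. Apply Proposition \ref{T:ui} conditionally on $A_n$, after rescaling. With Markov's inequality it gives, for all $K,\eps>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\Prob\Bigl[\frac1n\int_{|z|\le K}\Lambda_\eta(X_n-z)\,d^2z>\eps\Bigr]=0.
\]
So in \eqref{E:girko} we may replace $n^{-1}u_0(X_n-z)$ by $\Phi_\eta(X_n-z)$, where $\Phi_\eta=n^{-1}\sum_j\log\max\{s_j,\eta\}$, provided we let $\eta\to0$ after $n\to\infty$. Test functions in $C_c^2$ suffice, because $\int|z|^2d\mu_{X_n}\le\|X_n\|^2/n$.

Part (1) follows since $\Phi_\eta$ is $(\eta\sqrt n)^{-1}$-Lipschitz. In part (2), $\Phi_\eta(X_n-z)$ converges in probability to the trace of $\log\max\{|x-z|,\eta\}$. The convergence is locally uniform in $z$ by the Lipschitz bound. As $\eta\downarrow0$ the limit decreases to the logarithm of the Fuglede--Kadison determinant of $x-z$. This function is locally integrable, and its Laplacian is by definition $2\pi$ times the Brown measure.
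\end{proof}

\begin{proof}[Proof of Theorem \ref{T:circular}]
Both $G$ and $\Pi_{V_n}G$ are essentially nondegenerate, and $\E\|G-\Pi_{V_n}G\|^2=o(n)$. By Theorem \ref{T:gaussian}, $\Pi_{V_n}G$ inherits the circular law from $G$. With $G$ independent of $X_n$, we have $X_n\overset d=(\|X_n\|/\|\Pi_{V_n}G\|)\Pi_{V_n}G$, and the scalar factor tends to $1$ in probability.
\end{proof}

\section{Resolvent estimates in complex subspaces}\label{S:resolvent}

From now on $\F=\C$. Let $p\ge7$ be an absolute constant, to be chosen in section \ref{S:clt}, and set
\[
L=\log n,\qquad\eps=\frac1{nL^2},\qquad\kappa=L^{-6},\qquad\sigma=L^{-p},\qquad\theta=\sigma^8,\qquad\delta=\theta^6.
\]
We assume that $V$ is a complex subspace and that $W=V^\perp$ has dimension $k\le\delta^2n^2$. Thus $C_0=96p$.

Let $G_t$ be a Brownian motion in $\mat{\C}$ with $G_1=G$ and filtration $\cF_t$. Put $X_t=\Pi_VG_t$ and $X=X_1$, so that
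\begin{equation}\label{E:close}
\E\|X_t-G_t\|^2\le\delta^2n\qquad(0\le t\le1).
\end{equation}
The shift $z$ lies in a fixed annulus $\cA=\{r\le|z|\le1/r\}$. The symbols $R_t,J_t,m_t$ refer to $H_t=X_t-z$, and we add a superscript $z$ when needed.

Constants $C,c$ may depend on $r$, and $n$ is large in terms of $r$ and $p$. An event is \emph{negligible} if its probability is $O(n^{-D})$ for every $D$, uniformly in the other parameters. We write $a\preceq b$ if $a\le L^{C'}b$ for an absolute constant $C'$ \emph{which does not depend on $p$}. We write $a\approx b$ if $a-b$ has operator norm $O(n^{-1/2}\theta^{-C})$.

For a complex subspace $U$ with orthonormal basis $(B_\alpha)$, define a positive map on $2\times2$ block matrices by
\[
\cS_U[M]=\E\bigl[\widehat{\Pi_UG}\,M\,\widehat{\Pi_UG}\bigr]=\frac1n\diag\Bigl(\sum_\alpha B_\alpha M_{22}B_\alpha^*,\ \sum_\alpha B_\alpha^*M_{11}B_\alpha\Bigr).
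\]
The sum $\cS=\cS_V+\cS_W$ is given by $\cS[M]=n^{-1}\diag((\tr M_{22})I,(\tr M_{11})I)$. In particular,
\begin{equation}\label{E:self}
\cS_V[R]=i\cS_V[J]=i(mI-\cS_W[J]),\qquad0\le\cS_W[J]\le mI.
\end{equation}

\begin{lemma}\label{T:dyson}
Let $\theta\le\eta\le1$ and $0\le t\le1$. For $H=A+X_t$, uniformly in the deterministic matrix $A$,
\begin{equation}\label{E:dyson}
\E R\approx\bigl(\widehat A-i\eta-it\cS_V[\E J]\bigr)^{-1}.
\end{equation}
Moreover $\|\E J_t(\eta)\|_{op}\le C$.
\end{lemma}

\begin{proof}
Integration by parts gives $(\widehat A-i\eta)\E R-it\E[\cS_V[J]R]=I$. For Hermitian $M$ we have $\pm\cS_V[M]\le\cS[|M|]$, so $\|\cS_V[M]\|_{op}\le\sqrt{2/n}\,\|M\|$. By the Poincar\'e inequality, for a unit vector $x$ each coordinate of $\cS_V[J]x$ has variance at most $Cn^{-2}\eta^{-4}$. Hence replacing $\cS_V[J]$ by its mean costs $O(n^{-1/2}\eta^{-3})$ in operator norm. This proves \eqref{E:dyson}, since the inverse there has norm at most $1/\eta$.

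Take $A=-z$, and write $\eta+t\cS_V[\E J]=\diag(D_1,D_2)$. The first diagonal block of \eqref{E:dyson} gives
\[
\E J'\approx(D_1+|z|^2D_2^{-1})^{-1}\le|z|^{-2}D_2\le r^{-2}(1+\E m),
\]
and similarly for $J''$. If $V=\mat{\C}$, then $D_1=D_2$ is scalar, and the first relation gives $\E m\le1/(2r)+o(1)$. For general $V$, \eqref{E:close} shows that $\E m$ differs from this case by at most $C\delta\theta^{-2}$.
\end{proof}

The next lemma shows that the constraints have little effect on the vectors belonging to small singular values.

\begin{lemma}\label{T:small}
Outside a negligible event, the following hold for all $t\in[0,1]$, $\eta\in(0,2]$ and $y\in\C^{2n}$: we have $\|X_t\|_{op}\le4$, and
\begin{align}
y^*\cS_W[J_t]y&\le Cm_t\bigl(\theta|y|^2+|y||\widehat H_ty|\bigr),\label{E:small1}\\
\av{J_t\cS_W[J_t]}&\le C\theta m_t^2.\label{E:small2}
\end{align}
\end{lemma}

\begin{proof}
Let $S$ be the span of the eigenvectors of $\rho(W)+\rho'(W)$ with eigenvalue above $\delta n$. Then $\dim S\le2\delta n$. Let $P$ be the projection onto $S\oplus S$. For an orthonormal basis $(B_\alpha)$ of $W$ and $w=(u,v)\in\C^{2n}$, define a seminorm $q$ by
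\[
q(w)^2=\max\Bigl\{|Pw|^2,\ \sup_{e}\sum_\alpha|e^*B_\alpha v|^2,\ \sup_e\sum_\alpha|e^*B_\alpha^*u|^2\Bigr\},
\]
where $e$ runs over the unit vectors of $S^\perp$. Since $q(w)\le|w|$, we can write $q(w)=\sup_{x\in T}|x^*w|$ for a subset $T$ of the unit ball.

Let $w$ be standard Gaussian. The second term in the maximum is $\|\Gamma\|_{op}^2$, where the columns of $\Gamma$ are the projections of the $B_\alpha v$ onto $S^\perp$. We have $\E\Gamma\Gamma^*\le\delta nI$ and $\E\Gamma^*\Gamma\le I$. The third term is similar, so Proposition \ref{T:free} gives $\E q(w)\le C\sqrt{\delta nL}$. Hence $T$ has a $\sqrt\theta$-net with at most $\exp(Cn\theta^5L)$ points.

For $\eta\in[\theta,1]$ and $|x|\le1$, Lemma \ref{T:dyson} and concentration give $x^*J_tx\le C$ except with probability $\exp(-cn\theta^4)$. Take a union bound over the net and over grids of polynomial size in $t$ and $\eta$, using the modulus of continuity of Brownian motion. Since $\|J_t^{1/2}\|_{op}\le\theta^{-1/2}$, outside a negligible event we get $\sup_{x\in T}x^*J_tx\le C$ for all these $t,\eta$. In the same way \eqref{E:norm} gives $\|X_t\|_{op}\le4$. By the Cauchy--Schwarz inequality, $q(w)^2\le Cw^*J_t^{-1}w=C(\eta|w|^2+\eta^{-1}|\widehat H_tw|^2)$. Optimizing over $\eta\in[\theta,1]$, and recalling that $q(w)\le|w|$, we obtain
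\begin{equation}\label{E:q}
q(w)^2\le C\bigl(\theta|w|^2+|w||\widehat H_tw|\bigr).
\end{equation}

Now let $\eta\in(0,2]$ and drop the index $t$. Note that $m\ge c\eta$. Let $w_i$ be the orthonormal eigenvectors of $\widehat H$ with eigenvalues in $[-\theta,\theta]$. Then $q(w_i)^2\le C\theta$, and
\[
J\le\sum_ic_iw_iw_i^*+\eta\theta^{-2}I,\qquad c_i\ge0,\quad\sum_ic_i\le2nm.
\]
If $Py=0$, then $y^*\cS_W[w_iw_i^*]y\le n^{-1}q(w_i)^2|y|^2$ and $y^*\cS_W[I]y\le\delta|y|^2$. So $y^*\cS_W[J]y\le C\theta m|y|^2$ for such $y$. Together with \eqref{E:self}, this gives
\[
\cS_W[J]\le2mP+C\theta mI.
\]
Since $|Py|\le q(y)$, \eqref{E:small1} follows from \eqref{E:q}. The bound on $J$ also gives $\av{PJ}\le C\theta m$, which proves \eqref{E:small2}.
\end{proof}

When $\|X\|_{op}\le4$ and $\eta\le1/2$, a comparison of scalar functions shows that
\begin{equation}\label{E:real}
|\Re R_1(\eta)|\le C\int_\eta^1J_1(\eta')\,\frac{d\eta'}{\eta'}.
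\end{equation}

\begin{lemma}\label{T:wegner}
For $n^{-10}\le\eta\le1$, we have $\Prob[s_n(X-z)\le\eta]\le C(n\eta L)^2$ and
\[
\E\int_\cA(u_\eta-u_0)(X-z)\,d^2z\le Cn\eta L+o(1).
\]
\end{lemma}

\begin{proof}
Direct differentiation gives $\partial_\zeta\partial_{\bar\zeta}u_\eta(H+\zeta B)|_{\zeta=0}=\frac12\tr(J'BJ''B^*)$. Sum over a basis of $V$ and integrate by parts to get
\[
\E\bigl[m^2-\av{J\cS_W[J]}\bigr]=\E\av{\widehat X\Re R}.
\]
Let $M$ be the supremum of $(\E m^2)^{1/2}$ over $n^{-10}\le\eta\le1$. By \eqref{E:small2} and \eqref{E:real}, $M^2\le C\theta M^2+CLM+C$, so $M\le CL$. The first claim follows because $s_n\le\eta$ implies $n\eta m\ge1/2$.

Put $\eta_0=n^{-10}$. Then $\E(u_\eta-u_{\eta_0})\le n\eta M$. If $s_n>n^{-5}$, then $u_{\eta_0}-u_0\le n^{-9}$. The complementary event has probability at most $CL^2n^{-8}$. On it we use $u_{\eta_0}-u_0\le n+\Lambda_1$, together with \eqref{E:crude} and the Cauchy--Schwarz inequality.
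\end{proof}

We now compare resolvents at two different times.

\begin{lemma}\label{T:flow}
Let $0\le t_0\le t_1\le1$ and $L^4\le N\le n$, and let $x$ be an $\cF_{t_0}$-measurable unit vector. Outside a negligible event, for every $\eta\in[1/n,1]$ with $n\eta m_{t_1}(\eta)\ge2N$ there is $\omega\in[\eta,2]$ such that
\[
m_{t_1}(\eta)\sim m_{t_0}(\omega),\qquad\omega-\eta\sim(t_1-t_0)m_{t_0}(\omega),\qquad x^*J_{t_1}(\eta)x\le Cx^*J_{t_0}(\omega)x.
\]
Here $\sim$ means equality up to a factor $1+O(\varrho)$, where $\varrho=\theta L+L^{3/2}N^{-1/2}$.
\end{lemma}

\begin{proof}
First fix $\omega\in[1/n,2]$, and let $\eta_t$ solve $\dot\eta_t=-m_t(\eta_t)$ with $\eta_{t_0}=\omega$. Stop when $\eta_t$ reaches $1/n$ or when the conclusions of Lemma \ref{T:small} first fail. By It\^o's formula and \eqref{E:self}, $R=R_t(\eta_t)$ satisfies
\[
dR=-R\,d\widehat X_t\,R-iR\,\cS_W[J]\,R\,dt.
\]
Let $j=x^*Jx$. Both $y=Rx$ and $y=R^*x$ satisfy $|y|^2=j/\eta$ and $|\widehat Hy|\le1$. Also $m\,dt=|d\eta|$. By \eqref{E:small1} and the Cauchy--Schwarz inequality, the drift of $j$ is at most
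\begin{equation}\label{E:drift}
Cj\Bigl(\frac\theta\eta+\frac1{\sqrt{j\eta}}\Bigr)|d\eta|.
\end{equation}
Since $|\av{R\cS_W[J]R}|\le\av{J\cS_W[J]}/\eta$, \eqref{E:small2} bounds the absolute drift of $m$ by $C\theta m|d\eta|/\eta$.

The martingale part of $\log j$ has quadratic variation at most
\[
\frac{C\,dt}{n\eta^2}=\frac C{n\eta m}\,\frac{|d\eta|}\eta.
\]
The same holds for $\log m$, because $m$ is an average of such quantities $j$. Restrict these two stochastic integrals to the times when $n\eta m\ge N$. Their total quadratic variations are then at most $CL/N$. So outside a negligible event they are bounded by $L^{3/2}N^{-1/2}$.

Consequently, on any time interval throughout which $n\eta m\ge N$, the function $m$ changes by a factor $1+O(\varrho)$. As $\eta_t$ decreases, $n\eta m$ cannot rise from $N$ to $2N$. So if it is at least $2N$ at time $t_1$, it is at least $N$ on all of $[t_0,t_1]$, and $m_t(\eta_t)\sim m_{t_0}(\omega)$ there. This gives the first two conclusions for $\eta=\eta_{t_1}$.

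For the third, note that $j_{t_0}\ge c\omega$. After the last time at which $j\le j_{t_0}$, \eqref{E:drift} bounds the total drift of $\log j$ by $C\theta L+C\int_0^\omega(\omega\eta)^{-1/2}d\eta\le C$. Hence $j_{t_1}\le Cj_{t_0}$.

Finally, take a union bound over $\omega\in n^{-4}\mathbb Z\cap[1/n,2]$. Given $\eta$ as in the statement, solve the differential equation backwards from $\eta_{t_1}=\eta$. Since $\eta m\le1$, this gives $\eta_{t_0}\le\sqrt3$. Solutions do not cross. Since $|\partial_\eta m|\le m/\eta$, the derivative of a solution with respect to its initial value is at most $\eta_{t_0}/\eta_t\le2n$. So the solution started from the next grid point stays above ours and within a factor $1+O(n^{-2})$ of it. The conclusions transfer by \eqref{E:compare}.
\end{proof}

We pass from quadratic forms to conditional expectations as follows. Let $Y$ be a random Hermitian matrix with norm at most a power of $n$. Suppose that $x^*Yx>0$ is negligible for every $\cF_t$-measurable unit vector $x$. Taking $x$ to be a top eigenvector of $\E[Y|\cF_t]$ gives $\E[Y|\cF_t]\le\xi I$, with $\xi\ge0$ and $\E\xi=O(n^{-D})$ for all $D$. The matrices to which we apply this are polynomially bounded, so such terms $\xi I$ do not affect our expectations, and we omit them.

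\begin{cor}\label{T:conditional}
If $|z|\le1-\kappa$, $t_0\le t_1$, $t_1\ge1-\kappa/2$ and $\eps\le\eta\le1$, then
\[
\E[J_{t_1}(\eta)\mid\cF_{t_0}]\preceq J_{t_0}(\eta+t_1-t_0).
\]
\end{cor}

\begin{proof}
Take $N=L^{16}$, so that $\varrho=o(\kappa)$. First apply Lemma \ref{T:flow} from time $0$, where $m_0(\omega)=\omega/(\omega^2+|z|^2)\le1/(2r)$. Its second conclusion gives $\omega^2+|z|^2\ge t_1-O(\varrho)$, so $\omega^2\ge\kappa/4$. Thus
\[
c\sqrt\kappa\le m_{t_1}(\eta)\le C
\]
for all $\eta\in[1/n,1]$ with $n\eta m_{t_1}(\eta)\ge2N$. This condition holds at $\eta=1$. By the lower bound it cannot hold with equality for $\eta\ge\eta_-:=N/(n\kappa)$. By continuity it holds on $[\eta_-,1]$.

For such $\eta$, apply the lemma from time $t_0$. Then $\omega-\eta$ lies between $c\sqrt\kappa(t_1-t_0)$ and $C(t_1-t_0)$, and \eqref{E:compare} gives the claim. For $\eps\le\eta<\eta_-$ use \eqref{E:compare} again, noting that $\eta_-/\eps=L^{24}$.
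\end{proof}

The last lemma of this section bounds overlaps of singular vectors, on scales where $X_t$ may be replaced by $G_t$. For i.i.d.\ matrices, estimates like the first one go back to \cite{CES}.

\begin{lemma}\label{T:overlap}
\begin{enumerate}
\item For $t\in[\frac12,1]$, $\eta,\tilde\eta\in[\theta,1]$ and $z,w\in\cA$,
\[
\E\av{J^z_t(\eta)J^w_t(\tilde\eta)}\le C|z-w|^{-2}.
\]
\item Let $s=t'-t\ge\theta$ and $J=J_{t'}(\theta)$. If $E\in\mat{\C}$ is $\cF_t$-measurable and $\|E\|_{op}\le1$, then $\E\av{J\widehat EJ\widehat E}\le C/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:close}, replacing $X$ by $G$ changes either expectation by at most $C\delta\theta^{-3}$. So assume that $V=\mat{\C}$.

Let $R$ be the resolvent for $A+\sqrt sG$ at $\eta$, with $A$ deterministic. Put $\omega=\eta+s\E m$, $M=(\widehat A-i\omega)^{-1}$ and $T=(\widehat A^2+\omega^2)^{-1}$. By \eqref{E:dyson}, $\E R\approx M$. So $s\omega\av T\approx\omega-\eta$, and
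\begin{equation}\label{E:stable}
s\av T\le1-\frac\eta{2\omega}.
\end{equation}
Use tildes for a second pair $(\tilde A,\tilde\eta)$ with the same $G$. Let $Y=\E[RB\tilde R]$, where $B$ is deterministic and $\|B\|_{op}\le1$. Integration by parts gives
\[
(\widehat A-i\eta)Y-is\E[mRB\tilde R]-s\E\bigl[\cS[RB\tilde R]\tilde R\bigr]=B\,\E\tilde R.
\]
The normalized traces in $m$ and $\cS[RB\tilde R]$ have variance $O(n^{-2}\theta^{-6})$. Hence
\begin{equation}\label{E:two}
Y\approx M(B+s\cS[Y])\tilde M.
\end{equation}

(1) We may assume $|z-w|\ge\theta$, since the left side is at most $\theta^{-2}$. Take $s=t$, $A=-z$, $\tilde A=-w$ and $B=\diag(I,0)$. Write $B+t\cS[Y]=\diag(x_1I,x_2I)$, so that $x_2=-\frac tn\E\tr(J'\tilde J')$. Put
\[
a=|z|^2+\omega^2,\qquad\tilde a=|w|^2+\tilde\omega^2,\qquad\alpha=\frac{t\omega\tilde\omega}{a\tilde a},\qquad\beta=\frac{tz\bar w}{a\tilde a}.
\]
The diagonal blocks of \eqref{E:two} give $(1-\beta)x_2\approx-\alpha x_1$ and $(1-\bar\beta)x_1\approx1-\alpha x_2$. Therefore
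\[
(|1-\beta|^2-\alpha^2)x_2\approx-\alpha.
\]
By \eqref{E:stable} and Lemma \ref{T:dyson}, $t\le a,\tilde a\le C$. Since $2(\Re z\bar w+\omega\tilde\omega)\le a+\tilde a-|z-w|^2$,
\[
|1-\beta|-\alpha\ge1-\Re\beta-\alpha\ge\frac{t|z-w|^2}{2a\tilde a}.
\]
As $\alpha\ge c\theta^2$, it follows that $|x_2|\le C|z-w|^{-2}$. The blocks $J''$ are treated symmetrically.

(2) Condition on $\cF_t$, and take $A=\tilde A=G_t-z$, $\eta=\tilde\eta=\theta$ and $B=\left[\begin{smallmatrix}0&E\\0&0\end{smallmatrix}\right]$. Then $\E\av{J\widehat EJ\widehat E}=-2\av{YB^*}$. Since $R_{21}R_{11}=R_{22}R_{21}$, the diagonal blocks of $Y$ have equal traces, so $\cS[Y]=\av YI$. Put $\gamma=1-s\av{M^2}$. By \eqref{E:two},
\[
\gamma\av Y\approx\av{M^2B},\qquad\av{YB^*}\approx\av{MBMB^*}+s\av Y\av{M^2B^*}.
\]
The block diagonal part of $M^2$ is $T-2\omega^2T^2$, and the off-diagonal part is $2i\omega\widehat AT^2$. So \eqref{E:stable} gives $\gamma\ge\eta/(2\omega)+2s\omega^2\av{T^2}$. In particular $\gamma\ge c\theta^2$. Moreover,
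\[
|\av{M^2B}|^2\le4\omega^2\av{T^{3/2}}^2\le4\omega^2\av{T^2}\av T\le2\gamma/s^2,
\]
and likewise for $B^*$. Finally $|\av{MBMB^*}|\le\av T\le1/s$. Hence $|\av{YB^*}|\le3/s+o(1)$.
\end{proof}

\section{Fluctuations in complex subspaces}\label{S:clt}

Fix $f$ as in Theorem \ref{T:clt}, and choose $r$ so that $\Delta f$ is supported in $\cA$. Constants may now depend on $f$. Define the regularized statistic
\[
F(A)=\frac1{2\pi}\int\Delta f(z)\,u_\theta(A-z)\,d^2z.
\]

\begin{prop}\label{T:remainder}
If the absolute constant $p$ is large enough, then $T_f(X)-F(X)$ minus its expectation tends to $0$ in $L^1$.
\end{prop}

\begin{proof}
By Lemma \ref{T:wegner}, we may replace $u_0$ by $u_\eps$ in \eqref{E:girko}. So let $h_z=(u_\theta-u_\eps)(X-z)$. We must show that $\int\Delta f(z)h_z\,d^2z$ has variance $o(1)$. We split $\cA$ into three regions. In two of them we use the following consequence of the Clark--Ocone formula, valid for $C^1$ functions $\Phi$ with bounded gradient:
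\begin{equation}\label{E:clark}
\var\Phi(X)\le\frac12\int_0^1\E\av{M_t^2}\,dt,\qquad M_t=\E\bigl[\widehat{\nabla\Phi(X)}\bigm|\cF_t\bigr].
\end{equation}
We also use that if $\pm M\le D$ and $\pm M'\le D'$, then $|\av{MM'}|\le\av{DD'}$. To see this, add the inequalities $\av{(D-M)(D'\pm M')}\ge0$ and $\av{(D+M)(D'\mp M')}\ge0$.

\medskip
\emph{The exterior, $|z|\ge1+\kappa$.} The free model of $X$ is $X_{\rm free}=n^{-1/2}\sum B_\alpha\otimes c_\alpha$, where $(B_\alpha)$ is an orthonormal basis of $V$ and the $c_\alpha$ are free circular elements. On the full Fock space, $c_\alpha=l_\alpha+l_\alpha'^*$, where the $l_\alpha,l'_\alpha$ are isometries with orthogonal ranges. Thus $X_{\rm free}=K_1+K_2^*$ for contractions $K_1,K_2$ with $K_2^*K_1=0$. It follows that
\[
z(z-X_{\rm free})=(z-K_2^*)(z-K_1),\qquad\|(z-X_{\rm free})^{-1}\|_{op}\le\frac{|z|}{(|z|-1)^2}.
\]
Apply Proposition \ref{T:free} to $\widehat H_1$, with $\sigma_\Gamma\le1$ and $v_\Gamma\le Cn^{-1/2}$. Outside a negligible event, $s_n(X-z)\ge\kappa^2/4$. Then $\|\nabla h_z\|_{op}\le\theta^2s_n^{-3}\le C\theta^2\kappa^{-6}$. By the Poincar\'e inequality, $\var h_z\to0$ uniformly.

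\medskip
\emph{The edge, $||z|-1|<\kappa$.} This region has area $O(L^{-6})$, so it suffices to show that $\var h_z\le CL^{10}$. Let $N=L^4$, and define
\[
U=\min_{1/n\le\eta\le1/2}\bigl(u_\eta(X-z)-2N\log\eta\bigr).
\]
By convexity in $\log\eta$ the minimizer $\eta_*$ is unique. So $U$ is a $C^1$ function of $X$, with $\widehat{\nabla U}=\Re R_1(\eta_*)$. Outside a negligible event, $n\eta m_1(\eta)$ exceeds $2N$ at $\eta=1/2$. It is below $2N$ at $\eta=1/n$, since otherwise Lemma \ref{T:flow} with $t_0=0$ would give $2N\le m_1(1/n)\le C$. Hence $n\eta_*m_1(\eta_*)=2N$. By the monotonicity of $\eta m_1(\eta)$, we get $|U-u_\eps|\le CNL=CL^5$.

Let $\omega_t$ be the least $\omega\ge1/n$ with $2\omega\ge(1-t)m_t(\omega)$, and put $D_t=(\widehat H_t^2+\omega_t^2)^{-1/2}$. Then
\[
\av{D_t^2}=m_t(\omega_t)/\omega_t\le\min\{2/(1-t),n^2\}.
\]
Lemma \ref{T:flow}, from time $t$ to time $1$, applies to every $\eta\in[\eta_*,1]$. The resulting $\omega$ is at least $\omega_t$, so $J_t(\omega)\le D_t$. By \eqref{E:real}, $\pm\E[\Re R_1(\eta_*)|\cF_t]\le CLD_t$. Now \eqref{E:clark} gives $\var U\le CL^3$. Since $n\theta m_1(\theta)\ge cn\theta^2\ge2N$ outside a negligible event, the same argument gives $\var u_\theta(X-z)\le CL^3$. This proves the required bound.

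\medskip
\emph{The bulk, $|z|\le1-\kappa$.} Let $M_t^z=\E[\widehat{\nabla h_z}|\cF_t]$. Since $|\partial_\eta\Re R|\le J/\eta$, Corollary \ref{T:conditional} gives
\begin{equation}\label{E:M}
\pm M_t^z\preceq\int_\eps^\theta J_t^z(\eta+1-t)\,\frac{d\eta}\eta.
\end{equation}
By \eqref{E:clark}, it suffices to prove that
\begin{equation}\label{E:goal}
\int_0^1\iint\bigl|\E\av{M_t^zM_t^w}\bigr|\,d^2z\,d^2w\,dt\preceq\sigma^{1/2},
\end{equation}
with $z,w$ ranging over the bulk, and then to take $p$ large. If $Q$ is the spectral projection of $\widehat H$ for $[-\sqrt a,\sqrt a]$ and $Q^\perp=I-Q$, then
\begin{equation}\label{E:Q}
Q\le2\sqrt a\,J(\sqrt a),\qquad Q^\perp J(a)\le2\sqrt a\,J(\sqrt a).
\end{equation}

First consider $t\le1-\sigma$. As $M^z_t$ is a martingale, it is enough to bound $\E\av{(M_t^z)^2}$ at $t=1-\sigma$. Put $M=M_t^z$, $t'=1-\theta$ and $J=J^z_{t'}(\theta)$. By \eqref{E:M}, $\|M\|_{op}\preceq\sigma^{-1}$ and $\pm M^z_{t'}\preceq J$. Let $Q$ be as in \eqref{E:Q} for $H^z_{t'}$ and $a=\theta$. Inserting $I=Q+Q^\perp$ and using the Cauchy--Schwarz inequality,
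\begin{align*}
\E\av{M^2}=\E\av{MM^z_{t'}}&\preceq\E\av{|J^{1/2}MJ^{1/2}|}\\
&\le\bigl(\E\av Q\,\E\av{JMJM}\bigr)^{1/2}+\bigl(\E\av{Q^\perp J}\,\E\av{MJM}\bigr)^{1/2}.
\end{align*}
By \eqref{E:Q} and Lemma \ref{T:dyson}, $\E\av Q$ and $\E\av{Q^\perp J}$ are $O(\theta^{1/2})$, and $\E\av{MJM}\preceq\sigma^{-2}$. By part (2) of Lemma \ref{T:overlap}, $\E\av{JMJM}\preceq\sigma^{-3}$. Hence $\E\av{M^2}\preceq\theta^{1/4}\sigma^{-3/2}=\sigma^{1/2}$.

Now consider $t>1-\sigma$. Let $a,b\in[1-t+\eps,2\sigma]$ and $t'=1-2\sigma$. Let $Q$ be the spectral projection of $\widehat H^w_{t'}$ for $[-\sqrt\sigma,\sqrt\sigma]$. From $J\le2QJQ+2Q^\perp JQ^\perp$ we get
\[
\av{J_t^z(a)J_t^w(b)}\le\frac2b\av{J_t^z(a)Q}+\frac2a\av{J_t^w(b)Q^\perp}.
\]
Condition on $\cF_{t'}$ and apply Corollary \ref{T:conditional}. Then use \eqref{E:Q}, Lemma \ref{T:dyson} and part (1) of Lemma \ref{T:overlap}. This gives
\begin{align*}
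(1-t+\eps)\,\E\av{J_t^z(a)J_t^w(b)}&\preceq\E\av{J_{t'}^z(\sigma)Q}+\E\av{J_{t'}^w(\sigma)Q^\perp}\\
&\le C\min\Bigl\{1,\frac{\sigma^{1/2}}{|z-w|^2}\Bigr\}+C\sigma^{1/2}.
\end{align*}
By \eqref{E:M}, the same bound holds for $(1-t+\eps)|\E\av{M_t^zM_t^w}|$, up to a fixed power of $L$. The integral of the right side over $z,w$ is at most $C\sigma^{1/2}L$, and $\int_0^1dt/(1-t+\eps)\le CL$. This proves \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
The gradient $\nabla F$ has operator norm at most $C/\theta$, is $C\theta^{-2}$-Lipschitz, and commutes with unitary conjugation. Define
\[
a_n=\frac1n\,\partial_\zeta\E F(G+\zeta I)\Big|_{\zeta=0}=\frac1{2\pi n}\int\Delta(\partial_zf)(z)\,\E u_\theta(G-z)\,d^2z.
\]
By Lemma \ref{T:wegner}, \eqref{E:girko} and the circular law, $a_n\to a_f$. Put $F^\circ(A)=F(A)-2\Re(a_n\tr A)$. Then $\tr\nabla F^\circ(G)$ has mean zero, and variance $O(\theta^{-4})$ by the Poincar\'e inequality.

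Unitary conjugation acts irreducibly on the traceless matrices. By Schur's lemma, the traceless part of $\nabla F^\circ(G)$ has a scalar second moment operator on that space. So for every complex subspace $U$,
\begin{equation}\label{E:schur}
\frac1n\E\|\Pi_U\nabla F^\circ(G)\|^2\le\frac{C(1+\dim U)}{n^2\theta^4}.
\end{equation}
As a function of $G$, the difference $F^\circ(X)-F^\circ(G)$ has gradient
\[
\Pi_V\bigl(\nabla F^\circ(X)-\nabla F^\circ(G)\bigr)-\Pi_W\nabla F^\circ(G).
\]
By \eqref{E:close} and \eqref{E:schur}, its variance is at most $C\delta^2\theta^{-4}$, which tends to $0$. Let $Z_n=F^\circ(G)-\E F^\circ(G)$. Proposition \ref{T:remainder} now gives
\[
T_f(X)-\E T_f(X)=Z_n+2\Re(a_f\tr X)+o(1)\qquad\text{in }L^1.
\]

The variable $\tr X=\tr(G(\Pi_VI)^*)$ is a circular complex Gaussian whose variance tends to $1-\tau$. Apply \eqref{E:schur} with $U=\C\,\Pi_VI$, and the Poincar\'e inequality along $U$. This shows that $Z_n$ is within $o(1)$ in $L^2$ of a variable independent of $\tr X$. Hence, for real $s$,
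\[
\E e^{is(T_f(X)-\E T_f(X))}=e^{-s^2(1-\tau)|a_f|^2}\,\E e^{isZ_n}+o(1).
\]
The variable $Z_n$ does not depend on $V$. For $V=\mat{\C}$ we have $\tau=0$, and the left side tends to $e^{-s^2\|f\|_*^2/2}$ by \cite{RV}. This determines the limit of $\E e^{isZ_n}$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:clt-rot}]
Write $Y_n=\xi_n\widetilde Y_n$, where $\widetilde Y_n$ is uniform on the sphere of radius $\sqrt{d_n/n}$ in $V_n$ and is independent of $\xi_n\ge0$. Then $n(\xi_n-1)\to\zeta/2$ in distribution. By Taylor's formula and Theorem \ref{T:circular},
\[
T_f(Y_n)=T_f(\widetilde Y_n)+n(\xi_n-1)b_f+o(1)
\]
in probability, and the first two terms on the right are independent. Apply this first to $Y_n=X_n$, for which $\zeta$ is standard Gaussian. Comparing characteristic functions with Theorem \ref{T:clt} shows that $T_f(\widetilde Y_n)-\E T_f(X_n)$ converges to $Z$. The general case follows.
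\end{proof}

\begin{proof}[Proof of Proposition \ref{T:example}]
Let $\ell=\lceil\log n\rceil$ and $b=\lceil n^{2/3}\rceil$. Let $V_n$ consist of the matrices $A\oplus A'$, where $A$ is arbitrary of size $n-\ell b$, and $A'$ is an $\ell\times\ell$ array of $b\times b$ blocks of the following form. The blocks in positions $(j,j+1)$ are arbitrary, the block in position $(\ell,1)$ is scalar, and the others vanish. The codimension is at most $2\ell bn$.

In $\Pi_{V_n}G$ the arbitrary blocks are independent Gaussian matrices $\Gamma_1,\dots,\Gamma_{\ell-1}$. The scalar block is $\xi(bn)^{-1/2}I$, with $\xi$ a standard complex Gaussian. The eigenvalues of $A'$ are the $\ell$th roots of the eigenvalues of the product of these $\ell$ blocks. So with probability tending to one,
\[
T_f(\Pi_{V_n}G)=Z_0+|\xi|^{2/\ell}Z_1,
\]
where $(Z_0,Z_1)$ is independent of $\xi$. The variable $n^b|\det\Gamma_j|^2$ is distributed as a product of independent Gamma variables with parameters $1,\dots,b$. Hence $|\det\Gamma_j|^{2/b}\ge b/(3n)$ for all $j$, with probability tending to one. On this event the arithmetic--geometric mean inequality gives
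\[
Z_1\ge\ell b\,(bn)^{-1/\ell}\prod_{j<\ell}|\det\Gamma_j|^{2/(\ell b)}\ge c\,\ell\,n^{1/3}.
\]
Since $\ell(|\xi|^{2/\ell}-1)\to\log|\xi|^2$, which has a continuous distribution, the probability that $T_f(\Pi_{V_n}G)$ lies in an interval of fixed length tends to zero, uniformly in the position of the interval.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R.~Adamczak and D.~Chafa\"i. Circular law for random matrices with unconditional log-concave distribution. \emph{Commun. Contemp. Math.} 17, 2015.

\bibitem{AK} J.~Alt and T.~Kr\"uger. Inhomogeneous circular law for correlated matrices. \emph{J. Funct. Anal.} 281, 2021.

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

\bibitem{BCC} C.~Bordenave, P.~Caputo, and D.~Chafa\"i. Circular law theorem for random Markov matrices. \emph{Probab. Theory Related Fields} 152, 2012.

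\bibitem{BC} C.~Bordenave and D.~Chafa\"i. Around the circular law. \emph{Probab. Surv.} 9, 2012.

\bibitem{Ch} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{CEK} G.~Cipolloni, L.~Erd\H{o}s, and O.~Kolupaiev. Perimeter law for eigenvalues of complex i.i.d.\ matrices. arXiv:2612.33225.

\bibitem{CESreal} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder. Fluctuation around the circular law for random matrices with real entries. \emph{Electron. J. Probab.} 26, 2021.

\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder. Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices. \emph{Comm. Pure Appl. Math.} 76, 2023.

\bibitem{CESmeso} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder. Mesoscopic central limit theorem for non-Hermitian random matrices. \emph{Probab. Theory Related Fields} 188, 2024.

\bibitem{CKMYZ} B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan, and P.~Zhong. Brown measures and spectral convergence for arbitrary GUE polynomials. arXiv:2611.12785.

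\bibitem{CHNR} N.~Cook, W.~Hachem, J.~Najim, and D.~Renfrew. Non-Hermitian random matrices with a variance profile (I): deterministic equivalents and limiting ESDs. \emph{Electron. J. Probab.} 23, 2018.

\bibitem{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson. Operator scaling: theory and applications. \emph{Found. Comput. Math.} 20, 2020.

\bibitem{Gu} L.~Gurvits. Classical complexity and quantum entanglement. \emph{J. Comput. System Sci.} 69, 2004.

\bibitem{Han} Y.~Han. Brown measure convergence for the spectrum of polynomials in Ginibre matrices. arXiv:2606.01664.

\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.

\bibitem{HL} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175, 2019.

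\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{MM} E.~S. Meckes and M.~W. Meckes. Fluctuations of the spectrum in rotationally invariant random matrix ensembles. \emph{Random Matrices Theory Appl.} 10, 2021.

\bibitem{Ng} H.~H. Nguyen. Random doubly stochastic matrices: the circular law. \emph{Ann. Probab.} 42, 2014.

\bibitem{NV} H.~H. Nguyen and V.~Vu. Circular law for random discrete matrices of given row sum. \emph{J. Comb.} 4, 2013.

\bibitem{RV} B.~Rider and B.~Vir\'ag. The noise in the circular law and the Gaussian free field. \emph{Int. Math. Res. Not.}, 2007.

\bibitem{RuVe} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218, 2008.

\bibitem{Sn} P.~\'Sniady. Random regularization of Brown spectral measure. \emph{J. Funct. Anal.} 193, 2002.

\bibitem{SW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24, 2019.

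\bibitem{TV} T.~Tao and V.~Vu. Random matrices: universality of ESDs and the circular law. With an appendix by M.~Krishnapur. \emph{Ann. Probab.} 38, 2010.

\end{thebibliography}

\end{document}
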